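\documentclass[12pt]{amsart}
\usepackage{amsfonts, amsmath, amsthm, amssymb}

\newtheorem{pro}{Proposition}[section]
\newtheorem{thm}[pro]{Theorem}
\newtheorem{lem}[pro]{Lemma}
\newtheorem{cor}[pro]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[pro]{Definition}
\newtheorem{rmk}[pro]{Remark}

\newcommand{\bdy}{\partial}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\TT}{\mathbf T}

\title{Almost every torus gluing creates a barrier}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M_\phi$ be obtained from a 3-manifold $M$ by gluing boundary tori in pairs. The gluing tori are a \emph{barrier} if every incompressible or strongly irreducible surface, of any genus, can be isotoped off them. We sharpen the barrier criterion of Bachman, Derby-Talbot and Sedgwick, and extend it to any number of simultaneous gluings. It follows that among gluing maps of norm at most $R$, the proportion that fail to create a barrier is $O((\log R)^2/R)$. This bound is optimal. We also settle the expectation of those authors that high powers of an Anosov map $\sigma$ create barriers. It holds for every $M$ and every initial gluing if and only if $\sigma$ is not conjugate to $\sigma^{-1}$ in $SL_2(\Z)$.
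\end{abstract}

\maketitle

\section{Introduction}
\label{s:intro}

Throughout, $M$ is a compact, oriented, irreducible 3-manifold with incompressible boundary. It need not be connected. Fix distinct torus components $T_1',T_1'',\dots,T_k',T_k''$ of $\bdy M$. A tuple $\phi$ of orientation-reversing homeomorphisms $\phi_i\colon T_i'\to T_i''$ determines a glued manifold $M_\phi$. We write $T_i$ for the image of $T_i'$, and $\TT$ for the union of the $T_i$. All surfaces are orientable. A connected surface is {\it strongly irreducible} if it compresses to both sides, and the boundaries of any two compressing disks on opposite sides meet. We call $\TT$ a {\it barrier} if every closed incompressible surface and every closed strongly irreducible surface in $M_\phi$ can be isotoped off $\TT$.

For surfaces of bounded genus, complicated gluing maps are known to have this effect by work of Lackenby \cite{Lac}, Souto \cite{Sou}, Li \cite{Li} and Bachman \cite{Bac}; see also the appendix of \cite{BDS17}. Without a genus bound, torus bundles were treated by Cooper and Scharlemann \cite{CS}, and unions of two knot manifolds by Bachman, Schleimer and Sedgwick \cite{BSS}. The strongest general result we know of is due to Bachman, Derby-Talbot and Sedgwick \cite{BDS}. For $k=1$ they associate to a triangulation of $M$ finitely many matrices $\Phi_{\mathcal C}\in SL_2(\Q)$. They prove that $T_1$ is a barrier if $\phi$ has {\it 1-distance} at least two, meaning that each $\phi\Phi_{\mathcal C}$ moves every slope at least distance two in the Farey graph. For $k>1$ they glue one torus at a time, measuring each distance in a triangulation of the manifold built so far.

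That paper does not show that its hypothesis can be satisfied for a general connected $M$. It shows that $\sigma^n\psi$ has 1-distance at least one when $\sigma$ is Anosov and $n$ is large, which suffices for incompressible surfaces, and it states the expectation that these maps also create barriers to strongly irreducible surfaces.

Our first theorem shows that most slopes moved distance one are harmless. Identify the first homology of each torus with $\Z^2$, using a basis that agrees with the boundary orientation on $T_i'$ and disagrees with it on $T_i''$. Then $\phi_i\in SL_2(\Z)$, and the intersection form on
\[H=\bigoplus_i H_1(T_i';\Q)\oplus H_1(T_i'';\Q)\]
is $\sum_i \bigl(\det(x_i',y_i')-\det(x_i'',y_i'')\bigr)$. Fix a triangulation of $M$ with one vertex on each of the $2k$ tori \cite{JS}. For a class $a$ on one of them, let $\|a\|$ be the sum of the absolute values of its intersection numbers with the three edges of that torus.

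\begin{thm}
\label{t:main}
There is a finite set $\mathcal L$ of isotropic subspaces of $H$, independent of $\phi$, with the following property. If $\TT$ is not a barrier in $M_\phi$, then some $L\in\mathcal L$ contains a vector $x\ne0$ such that either
\begin{enumerate}
\item $\phi_ix_i'=x_i''$ for all $i$, or
\item there is an index $j$ such that $\phi_ix_i'=x_i''$ for all $i\neq j$, and $a=x_j'$ and $b=x_j''$ are integral classes satisfying
\begin{equation}
|\det(\phi_ja,b)|=1,\qquad \|a\|<\|\phi_j^{-1}b\|,\qquad \|b\|<\|\phi_ja\|.\tag{$*$}
\end{equation}
\end{enumerate}
\end{thm}

When $k=1$, the subspaces in $\mathcal L$ come from the same compatibility classes as the maps $\Phi_{\mathcal C}$, and either alternative forces the 1-distance to be at most one. So Theorem \ref{t:main} contains \cite[Theorem 1.1]{BDS}. It goes further in three ways. A single set $\mathcal L$ serves for all $k$ gluings at once, the matching conditions concern homology classes rather than slopes, and the second alternative comes with two inequalities.

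The inequalities let us decide the question about Anosov maps. Following \cite{Sar}, call an Anosov matrix $\sigma\in SL_2(\Z)$ {\it reciprocal} if it is conjugate to $\sigma^{-1}$ in $SL_2(\Z)$. For example, $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ is reciprocal.

\begin{thm}
\label{t:anosov}
Let $\sigma\in SL_2(\Z)$ be Anosov.
\begin{enumerate}
\item Suppose $\sigma$ is not reciprocal and $k=1$. Then for every $M$ and $\psi$, the torus $T_1$ is a barrier in $M_{\sigma^n\psi}$ for all large $n$.

More generally, let $\phi_i=\sigma_i^{n_i}\psi_i$ for $1\le i\le k$, where the $\sigma_i$ are Anosov and not reciprocal. Then $\TT$ is a barrier for all but $O(N^{k-1})$ tuples $(n_i)\in\{1,\dots,N\}^k$.
\item Suppose $\sigma$ is reciprocal. Then there are a connected hyperbolic $M$ with two boundary tori, a choice of bases, and a map $\psi$ such that $M_{\sigma^n\psi}$ has a strongly irreducible Heegaard surface for all large $n$. For these $n$ the gluing torus is not a barrier.
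\end{enumerate}
\end{thm}

We can also determine how rarely a barrier fails to appear. Write $|\cdot|$ for the Euclidean norm of a vector and the operator norm of a matrix. Recall that the number of elements of $SL_2(\Z)$ of norm at most $R$ has order $R^2$.

\begin{thm}
\label{t:count}
For every $M$ and $k$, among the tuples $\phi$ with all $|\phi_i|\le R$, the proportion for which $\TT$ is not a barrier is $O((\log R)^2/R)$. There is a connected hyperbolic $M$, with $k=1$, for which this proportion is at least a positive constant times $(\log R)^2/R$ for all large $R$.
\end{thm}

In particular, let $M$ be the disjoint union of the pieces of a JSJ decomposition of a closed manifold. For almost every way of regluing the pieces, every irreducible Heegaard splitting is an amalgamation along a surface that includes all of the gluing tori (Corollary \ref{c:amalgamation}).

Section \ref{s:classes} constructs $\mathcal L$. Section \ref{s:normal} proves a normalization result in which the boundary of the surface is held fixed, and this is the source of the inequalities in $(*)$. Theorem \ref{t:main} is proved in Section \ref{s:main} and applied to Heegaard splittings in Section \ref{s:amalgamation}. The first halves of Theorems \ref{t:anosov} and \ref{t:count} are proved in Section \ref{s:barriers}. Their second halves are proved in Section \ref{s:examples}, by means of a converse to alternative (2) for fibered manifolds. We do not claim a converse to Theorem \ref{t:main} in general.

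\section{Boundary classes of surfaces of complexity at most one}
\label{s:classes}

A one-vertex triangulation of a torus can be realized in $\R^2/\Z^2$ with straight edges. A union of essential curves is {\it straight} if it consists of parallel closed geodesics missing the vertex. A straight curve of slope $a$ meets the edges in $\|a\|$ points. Every segment of an edge between consecutive points of a straight family is a spanning arc of a complementary annulus.

\begin{dfn}
A properly embedded surface has {\it complexity at most one} if it meets each face in normal arcs, and the boundary of each tetrahedron in loops of length at most 8. Nothing is required inside the tetrahedra.
\end{dfn}

We use some standard facts about normal loops on a tetrahedron (see \cite{Tho}). A loop of length 3 encircles a vertex, and we call it a {\it triangle}. Every other normal loop separates the vertices into two pairs, and two such loops that are disjoint are parallel. There are six such loops of length at most 8, up to normal isotopy. A loop of length greater than 8 meets some edge at least three times.

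\begin{dfn}
Let $F$ be a surface whose boundary is straight and lies on the glued tori. A {\it boundary class} of $F$ is an element of $H$ obtained by orienting the curves of $\bdy F$ so that those on any one torus are coherent.
\end{dfn}

The next lemma is the version for many tori of an argument in \cite[Section 2]{BDS}, which goes back to \cite{Hat} and \cite{JS}.

\begin{lem}
\label{l:isotropic}
There is a finite set $\mathcal L$ of isotropic subspaces of $H$ whose union contains every boundary class of every surface of complexity at most one.
\end{lem}

\begin{proof}
Number the corners $v_1,v_2,v_3$ of an oriented face $f$ in cyclic order. Suppose two systems of normal arcs have $p_i$ and $q_i$ arcs at $v_i$, and put $\omega_f(p,q)=\sum_i(p_iq_{i+1}-p_{i+1}q_i)$. Let $\omega_\Delta$ be the sum of these alternating forms over the faces of a tetrahedron $\Delta$. If $p$ is a single arc at $v$, then $\omega_f(p,q)$ is the difference between the numbers of points of $q$ on the two edges of $f$ at $v$. These differences cancel around $v$, so a triangle pairs to zero with every normal loop.

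Divide the surfaces into finitely many families as follows. In each tetrahedron, specify which loop other than a triangle is allowed. On each glued torus, specify a corner of a face that carries no arcs; a straight family always has such a corner. For two surfaces in one family, every $\omega_\Delta$ vanishes. Interior faces occur twice with opposite orientations, so the sum of $\omega_f$ over the boundary faces is zero.

The two faces of a glued torus are exchanged by a half turn and carry the same arc numbers. Say $p_3=q_3=0$. This torus contributes $2(p_1q_2-p_2q_1)$ to the sum. Orient the arcs away from the side $v_1v_2$. The two families then represent $p_1u_1+p_2u_2$ and $q_1u_1+q_2u_2$, where $u_1=v_3-v_2$ and $u_2=v_3-v_1$ have intersection number $-1$. So the contribution is $-2$ times the intersection number of the two families.

Hence the boundary classes of one family of surfaces, oriented in this way, span an isotropic subspace. Let $\mathcal L$ consist of these subspaces and their images under changes of sign on individual tori.
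\end{proof}

\section{Normalizing a surface with fixed boundary}
\label{s:normal}

It is shown in \cite{BDS13} that a connected surface that is strongly irreducible and $\bdy$-strongly irreducible is isotopic to an almost normal surface. We need to allow disconnected surfaces. More importantly, we need to know that the only $\bdy$-compressions that can obstruct normalization run {\it along edges}. We therefore give a full proof. Its plan is that of \cite{BDS13}, which builds on \cite{Rub}, \cite{Tho} and \cite{Sto}.

\begin{dfn}
A non-empty, transversely oriented, properly embedded surface $F\subset M$ is {\it tight} if $\bdy F$ consists of essential curves on the glued tori, and no component of $F$ is closed or a boundary-parallel annulus.
\end{dfn}

\begin{rmk}
\label{r:band}
Suppose $F$ satisfies these conditions, except perhaps the one about annuli. Let $D$ be a disk with interior disjoint from $F$, bounded by an arc $\alpha\subset F$ and a spanning arc of an annulus $A$ of $\bdy M-\bdy F$. The two curves of $\bdy A$ are distinct, since $F$ is two-sided. Join two parallel copies of $D$ by the rest of $A$, and push the result off $\bdy M$. This gives a disk $\widehat D$ on the same side of $F$ as $D$, bounded by the frontier in $F$ of a neighborhood of $\alpha\cup\bdy A$.

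Either $\widehat D$ is a compressing disk, or $\alpha$ lies in an annulus component of $F$. In the second case this annulus is parallel to $A$ through a solid torus that contains $D$ and whose interior misses $F$. (Compare \cite[Lemma 3.2]{BDS}.)
\end{rmk}

Fix a tight surface $F$ with straight boundary, and let $\Gamma$ be the 1-skeleton. A {\it position} is a surface $X$ that is isotopic to $F$ rel boundary and transverse to $\Gamma$, taken up to isotopy through such surfaces. Its {\it weight} is $|X\cap\Gamma|$. The exterior of $\Gamma$ is a union of handlebodies, and it remains irreducible when cut along $X$.

\begin{dfn}
A {\it disk for $X$} is an embedded disk $D$, with interior disjoint from $X\cup\Gamma\cup\bdy M$, of one of two kinds.
\begin{itemize}
\item $\bdy D$ is a loop in $X-\Gamma$ that bounds no disk in $X-\Gamma$.
\item $\bdy D$ is the union of a segment of an edge between consecutive points of $X$, called the {\it base} of $D$, and an arc in $X$ that meets $\Gamma\cup\bdy M$ only in its ends.
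\end{itemize}
The {\it trace} of $D$ is $D\cap X$. Two disks are {\it compatible} if their traces are disjoint away from $\Gamma$. A disk is {\it real} if its trace is an essential loop in $X$ or its base lies in $\bdy M$. Otherwise it is {\it fake}.
\end{dfn}

A fake disk $D$ determines a position $X/D$ of smaller weight. If $D$ has a base, push $X$ across $D$. If not, replace by $D$ the subdisk of $X$ that $\bdy D$ bounds.

Suppose an embedded disk satisfies the definition, except that its interior meets $X$ in loops bounding disks in $X-\Gamma$. Then surgery along innermost such disks gives a disk for $X$ with the same trace. We use this without further comment.

\begin{pro}
\label{p:normal}
Let $F$ be tight, with straight boundary. Suppose that either
\begin{enumerate}
\item $F$ is incompressible, or
\item $F$ compresses to both sides, and no position has compatible real disks on opposite sides.
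\end{enumerate}
Then $F$ is isotopic rel boundary to a surface of complexity at most one.
\end{pro}

The proof consists of the next three lemmas.

\begin{lem}
\label{l:one}
There is a position $X$ whose disks can be divided into two classes, both empty or both non-empty, so that compatible disks lie in the same class.
\end{lem}

\begin{proof}
In case (1) there are no real disks, by Remark \ref{r:band}. So a position of least weight has no disks at all.

In case (2), form the graph whose vertices are the positions, with an edge from $X$ to $X/D$ for each fake disk $D$. Call a position {\it positive} if it has a real disk on the positive side, and define {\it negative} likewise. Points where a compressing disk meets $\Gamma$ can be removed by pushing fingers of the surface along arcs in the disk. Each such push traverses an edge of the graph. So some path joins a positive position to a negative one. Choose such a path whose largest weight $w$ is least, and which then has the fewest vertices of weight $w$. Let $X$ be its first vertex of weight $w$.

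Call a position {\it low} if it is joined to a positive position by a path with all weights less than $w$. No low position is negative. Put a disk $D$ for $X$ in the first class if it is real and on the positive side, or if it is fake and $X/D$ is low. Put all other disks in the second class.

The first class is non-empty, because $X$ either starts the path or has a low predecessor. If $X$ ends the path, it has a real disk on the negative side. Otherwise its successor has the form $X/E$ and is not low, since we could then bypass $X$. So the second class is non-empty too.

Let $D$ be in the first class and let $E$ be disjoint from $D$. We check that $E$ is in the first class.
\begin{itemize}
\item If both are real, this is the hypothesis.
\item If only $D$ is real, it is a real disk for $X/E$. So $X/E$ is positive, and hence low.
\item If only $E$ is real, it is a real disk for the low position $X/D$. So it lies on the positive side.
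\item Suppose both are fake. If the trace of one lies in the subdisk of $X$ discarded by the other, then $X/D$ and $X/E$ are equal or adjacent. Otherwise the two moves commute, and $X/D$ and $X/E$ have a common neighbor of smaller weight. In both cases $X/E$ is low.
\end{itemize}

Now let $D$ and $E$ be merely compatible. If their bases are different, then by irreducibility we may assume they are disjoint away from $\Gamma$. The only new possibility is that the bases share one endpoint, so that the disks lie on opposite sides. On a boundary edge this is excluded by hypothesis. On an interior edge the two moves straighten the same zigzag, so $X/D=X/E$.

Finally, suppose the bases coincide, so that the disks lie on the same side. If the base is in $\bdy M$, both are real and we are done. Otherwise regard $D$ and $E$ as properly embedded disks in the exterior of $\Gamma$ cut along $X$. Their boundaries meet only in the annulus around the base, and have algebraic intersection number zero. So we may isotope the disks to meet only in the base. Push the disk $D\cup E$ off itself to one side. The result is either a disk for $X$ disjoint from both $D$ and $E$, or its boundary is trivial in $X-\Gamma$ and $D$ is isotopic to $E$. Either way $D$ and $E$ lie in the same class.
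\end{proof}

Call a disk for $X$ {\it local} if its trace misses the 2-skeleton away from $\Gamma$.

\begin{lem}
\label{l:two}
The position $X$ is represented by a surface that meets each face in normal arcs, and that has local disks in both classes or in neither.
\end{lem}

\begin{proof}
Any disk can be made local by an isotopy that shrinks it, either to a small disk or to a thin strip along its base. So there is a generic isotopy $X_t$, transverse to $\Gamma$ and fixed on the boundary, that starts with a local disk of the first class and ends with one of the second. If there are no disks, use a constant isotopy. Finitely many center and saddle tangencies with the faces divide the parameter into intervals. Label each interval by the classes that contain local disks.

Call an interval {\it bad} if some face contains a non-normal arc of $X_t$, or a loop that is essential in $X_t-\Gamma$. An innermost such loop, or failing that an outermost such arc, is the trace of a disk $D$. After a small push, $D$ is local and is compatible with every local disk. Also, the intersection curves just before and just after a tangency can be drawn disjointly on the surface. So a bad interval has exactly one label, and the adjacent intervals have that label as well.

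Suppose every interval has exactly one label. Then two adjacent intervals have different labels, and neither is bad. Normal arcs in a face are determined by their endpoints, so the tangency between these intervals is not a saddle joining two arcs. Therefore it only creates, destroys, splits off or absorbs a loop that is trivial in $X_t-\Gamma$. This does not affect which traces can be isotoped off the faces, a contradiction.

So some interval has both labels or none, and it is not bad. Remove its trivial loops by innermost disk isotopies in the complement of $\Gamma$.
\end{proof}

\begin{lem}
\label{l:three}
The surface given by Lemma \ref{l:two} has complexity at most one.
\end{lem}

\begin{proof}
Suppose the boundary of a tetrahedron $\Delta$ contains a loop of length greater than 8. Let $\gamma_1,\dots,\gamma_n$ be the loops of $X\cap\bdy\Delta$ in its parallel family, in order. Let $U$ and $U'$ be the complementary disks of this family, bounded by $\gamma_1$ and $\gamma_n$. A {\it chord} of $U$ is a segment of an edge that is properly embedded in $U$ and contains no vertex. By normality, each chord separates the two vertices in $U$ and misses the triangles. The same holds for $U'$.

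Given a chord $\beta$ of $U$ or $U'$ and a vertex $v$ in that disk, take the half of the disk that contains $v$. Push it into $\Delta$, keeping $\beta$ fixed and the rest of its boundary on $X$. Its interior then meets $X$ in copies of the triangles at $v$. If all these copies are trivial in $X-\Gamma$, we obtain a local disk whose trace runs alongside an open arc of $\gamma_1$ or $\gamma_n$. Otherwise the innermost non-trivial copy is the trace of a local disk. In either case call the disk $D(\beta,v)$, and call the open arc or the triangle its {\it support}. The trace can be taken arbitrarily close to the support. Two such disks are compatible if their supports are disjoint or nested.

For a fixed chord, the two supports are disjoint. For a fixed vertex, the supports are nested. So all the disks coming from $U$ lie in one class, as do all those coming from $U'$. If $n\geq 2$, supports from $U$ and $U'$ are disjoint. If $n=1$, three consecutive points of $\gamma_1$ on an edge give chords of $U$ and $U'$ with one common endpoint, and these chords cut off disjoint open arcs of $\gamma_1$. In both cases all the disks $D(\beta,v)$ lie in a single class.

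By Lemma \ref{l:two} there is a local disk $E$ in the other class. It is compatible with no $D(\beta,v)$. So its trace is an arc in $\Delta$ with an endpoint in every support. As there are two disjoint supports from $U$, both endpoints lie in $U$. Likewise both lie in $U'$. Hence $n=1$ and both endpoints lie on $\gamma_1$.

We may assume $E\subset\Delta$. To see this, work in the exterior of $\Gamma$ and, keeping the trace fixed, minimize the intersection of $\bdy E$ with the faces. Loops of intersection of $E$ with the faces can be removed, since $X$ meets the faces only in arcs. An outermost arc of intersection would cut off a subdisk of $E$, missing the trace, in one truncated tetrahedron. The side of this subdisk on $\bdy N(\Gamma)$ would return to the face it left, contrary to minimality.

So the base of $E$ is a chord $\beta$. But then the support of $D(\beta,v)$ contains neither endpoint of the trace of $E$, a contradiction.
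\end{proof}

\section{Proof of Theorem \ref{t:main}}
\label{s:main}

Let $\mathcal L$ be given by Lemma \ref{l:isotropic}. The manifold $M_\phi$ is irreducible and $\TT$ is incompressible in it. Let $S$ be a closed incompressible or strongly irreducible surface that cannot be isotoped off $\TT$. In particular, $S$ does not lie in a ball.

\subsection{The incompressible case}

Isotope $S$ to meet $\TT$ minimally. By the usual innermost disk argument, the curves of intersection are essential and cutting along them gives an incompressible surface in $M$. By minimality this surface has no boundary-parallel annuli. Discarding its closed components leaves a tight, incompressible surface $F$. By Proposition \ref{p:normal} and Lemma \ref{l:isotropic}, the boundary classes of $F$ lie in members of $\mathcal L$. Each $\phi_i$ carries $F\cap T_i'$ to $F\cap T_i''$, so one of these classes satisfies alternative (1).

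\subsection{The strongly irreducible case}

Orient $S$ transversely. When $S$ is transverse to $\TT$, give it the {\it label} $+$ if some compressing disk on the positive side has boundary disjoint from $\TT$. Define the label $-$ likewise. The labels depend only on the set of isotopy classes in $S$ of the essential curves of $S\cap\TT$. Enlarging that set can only remove labels.

Call $S$ {\it clean} if all curves of $S\cap\TT$ are essential in $\TT$, and hence in $S$. Let $F\subset M$ denote $S$ cut along $\TT$. When $S$ is clean, essential loops of $F$ are essential in $S$, and the labels record exactly the sides to which $F$ compresses.

The first half of the next proof is the sweepout argument of \cite{BSS}.

\begin{lem}
\label{l:both}
The surface $S$ can be isotoped to be clean and have both labels.
\end{lem}

\begin{proof}
By shrinking a compressing disk on either side, we find a generic isotopy $S_t$ that starts with the label $+$ and ends with the label $-$. Call an interval between tangencies {\it bad} if some curve of $S_t\cap\TT$ is trivial in $\TT$ but essential in $S_t$. An innermost such curve bounds a compressing disk. By strong irreducibility, a bad interval has exactly one label, and the adjacent intervals have that label as well.

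Consider two adjacent intervals that are not bad. A center between them does not change the labels. At a saddle, the three curves involved bound a pair of pants in $S$ and also in $\TT$. One of them is trivial in the torus, and hence in $S$. So the other two are isotopic in $S$. It follows that the set of labels of one interval contains that of the other.

Therefore the labels never pass directly from only $+$ to only $-$, and some interval has both labels or none. This interval is not bad, and removing its trivial curves makes $S$ clean. Among all clean surfaces isotopic to $S$ with both labels or none, choose one that minimizes $|S\cap\TT|$. Suppose it has no labels, so that $F$ is incompressible.

Take a positive compressing disk for $S$ that meets $\TT$ minimally. An outermost subdisk is a $\bdy$-compression of $F$. Its arc in $\bdy M$ is spanning, since otherwise $F$ would compress. By Remark \ref{r:band}, some annulus component $A_+$ of $F$ is boundary-parallel through a solid torus on its positive side whose interior misses $F$. Push $A_+$ through this solid torus and across $\TT$. The result is a clean surface $S_+$ with two fewer curves.

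We claim that $S_+$ does not have the label $-$. There is an annulus $B$ on the negative side of $S_+$, with interior disjoint from $S_+\cup\TT$, that joins the core of $A_+$ to $\TT$. A negative compressing disk disjoint from $\TT$ meets $B$ in trivial loops and in arcs with both ends on that core. Surgery along $B$ then gives a negative compressing disk whose boundary misses the core as well as $\TT$. This would give $S$ the label $-$, so the claim holds. By minimality, $S_+$ has the label $+$. Symmetrically, there is an annulus $A_-$ whose removal produces the label $-$.

The annuli $A_+$ and $A_-$ are distinct, since no component of $M$ is a solid torus. If they shared both boundary curves in $S$, then $S_+$ would miss $\TT$. If they shared one, then removing $\bdy A_+$ would not change the set of isotopy classes, so $S_+$ would have no labels. So they are disjoint. Pushing both across $\TT$ gives a clean surface with both labels and fewer curves, a contradiction.
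\end{proof}

Call $S$ {\it minimal} if it is clean, has both labels, and minimizes $|S\cap\TT|$ subject to these conditions.

\begin{lem}
\label{l:tight}
If $S$ is minimal, then $F$ is tight.
\end{lem}

\begin{proof}
Since $S$ is connected and meets $\TT$, the surface $F$ has no closed components. Suppose an annulus component $A$ is boundary-parallel through a solid torus $P$. Choose a compressing disk for $F$ on each side. Both disks miss $A$. Isotope $\TT$ across a thin neighborhood of $P$. It still misses both disks, and it meets $S$ in a proper subset of the original curves. This contradicts minimality.
\end{proof}

If $S$ is clean and meets $T_i$, let $c_i$ be the slope of $F$ on $T_i'$. Among the minimal surfaces isotopic to $S$, choose one that minimizes
\[\lambda(S)=\sum_{i\,:\,S\cap T_i\ne\emptyset}\bigl(\|c_i\|+\|\phi_ic_i\|\bigr).\]
Isotope the triangulation so that $\bdy F$ is straight. If Proposition \ref{p:normal} applies to $F$, then alternative (1) follows as before.

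Otherwise, after an isotopy rel boundary, $F$ has compatible real disks $D_+$ and $D_-$ on opposite sides. Each is either a compressing disk or, by Remark \ref{r:band}, gives a compressing disk $\widehat D_\pm$. The boundaries of these two compressing disks cannot be made disjoint. So both $D_+$ and $D_-$ have bases in $\bdy M$, and the annuli spanned by the bases share a curve of $\bdy F$. These annuli are distinct, since they lie on opposite sides of that curve. By symmetry we may assume they lie on $T_j'$.

Slide the base of $D_-$ off its edge into a face, choosing the direction so that the traces become disjoint. Then remove any loops of $D_+\cap D_-$. A regular neighborhood $Z$ of $T_j'\cup D_+\cup D_-$ is a collar of $T_j'$ containing $\widehat D_+$ and $\widehat D_-$. Its inner boundary $T^*$ meets $S$ in the curves obtained from $F\cap T_j'$ by surgery along the two bases. Replacing $T_j$ by $T^*$ amounts to an isotopy of $S$. Call the resulting surface $S^*$. It has both labels, because of $\widehat D_+$ and $\widehat D_-$.

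If $F\cap T_j'$ had at least three curves, the surgery would band three of them into one essential curve, contrary to minimality. So it has exactly two. These curves and the two bases cut $T_j'$ into two disks. The surgery therefore gives two essential curves, whose slope $a$ meets $c_j$ once. In particular, $S^*$ is minimal.

Surgery along the base of $D_+$ removes two points of intersection with the edges, and surgery along the base of $D_-$ adds none. Hence $\|a\|<\|c_j\|$. Put $b=\phi_jc_j$. Since $\lambda(S^*)\ge\lambda(S)$, we must have $\|\phi_ja\|>\|b\|$. Thus $a$ and $b$ satisfy $(*)$.

Finally, let $F_0$ be the part of $F$ in $\overline{M-Z}\cong M$. A compressing disk for $F_0$ would be a compressing disk for $S$ disjoint from both $\widehat D_+$ and $\widehat D_-$. So $F_0$ is incompressible. A boundary-parallel annulus of $F_0$ would contradict Lemma \ref{l:tight}, applied to $S^*$ if its boundary is on $T^*$ and to $S$ otherwise. So $F_0$ is tight. By Proposition \ref{p:normal} and Lemma \ref{l:isotropic}, its boundary classes lie in members of $\mathcal L$. One of these classes is $2a$ on $T_j'$, is $2b$ on $T_j''$, and is matched by $\phi_i$ for $i\ne j$. Half of this class satisfies alternative (2). This proves Theorem \ref{t:main}. \qed

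\section{Heegaard splittings are amalgamations along barriers}
\label{s:amalgamation}

We use generalized Heegaard splittings as in \cite{ST} and \cite[Section 4]{BDS}. Such a splitting cuts a manifold along {\it thin levels} into blocks, each with a Heegaard surface called a {\it thick level}. It is strongly irreducible if each thick level is strongly irreducible in its block, and the thin levels are then incompressible. By \cite{ST}, every irreducible Heegaard splitting is the amalgamation of a strongly irreducible generalized splitting. The following deduction is modeled on the one in \cite{BDS}.

\begin{cor}
\label{c:amalgamation}
Suppose $M_\phi$ is closed and connected, and $\TT$ is a barrier. Then each $T_i$ is isotopic to a thin level of every strongly irreducible generalized Heegaard splitting. Hence every irreducible Heegaard splitting of $M_\phi$ is an amalgamation along a surface that includes a copy of each $T_i$.
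\end{cor}

\begin{proof}
Isotope the union of the thin levels off $\TT$. Then $T_i$ lies in a block $B$, with thick level $S$. Since $\bdy B$ is incompressible, $S$ is strongly irreducible in $M_\phi$. So some torus $T^*$ isotopic to $T_i$ misses $S$. By innermost disk arguments, we may assume $T^*$ also misses complete disk systems for the two compression bodies of $B$. What remains of $B$ consists of balls and a collar of $\bdy B$, so we may push $T^*$ out of $B$.

Now $T_i$ and $T^*$ are disjoint, isotopic and incompressible, so they cobound a product \cite{Wal}. This product contains a component of $\bdy B$, which is incompressible and therefore isotopic to $T_i$.
\end{proof}

\section{Gluing maps that create barriers}
\label{s:barriers}

We first reduce to a single torus. Give $\Q^2\oplus\Q^2$ the form $\det(x',y')-\det(x'',y'')$. Every isotropic subspace lies in an isotropic plane $P$. If $P$ meets one of the two summands non-trivially, then it is a sum of lines $\ell'\oplus\ell''$. Otherwise it is the graph of some $\Phi\in SL_2(\Q)$.

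\begin{dfn}
A map $\phi\colon T_j'\to T_j''$ has {\it type 1 for $P$} if $(x,\phi x)\in P$ for some $x\ne0$. It has {\it type 2 for $P$} if some integral $(a,b)\in P$ satisfies $(*)$ with $\phi_j=\phi$. In either case it is {\it exceptional for $P$}.
\end{dfn}

\begin{lem}
\label{l:reduce}
To each $L\in\mathcal L$, index $j$ and tuple $(\phi_i)_{i\ne j}$ one can assign an isotropic plane, so that the following holds. If $\TT$ is not a barrier in $M_\phi$, then for some $L$ and $j$ the map $\phi_j$ is exceptional for the assigned plane.
\end{lem}

\begin{proof}
The subspace $\{(x_j',x_j''):x\in L,\ \phi_ix_i'=x_i''\text{ for }i\neq j\}$ is isotropic, because the terms of the form with $i\ne j$ vanish. Assign an isotropic plane containing it, and apply Theorem \ref{t:main}. In alternative (1), take any $j$ with $x_j'\neq0$.
\end{proof}

It is therefore enough to count exceptional maps, with bounds that do not depend on $P$. A {\it $C$-norm} is a norm $\nu$ on $\R^2$ with $C^{-1}|x|\le \nu(x)\le C|x|$.

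\begin{lem}
\label{l:norms}
Let $v,v'$ be a basis of $\Z^2$ with $|v|>2C^2$. Write $v'=sv+w$ with $w\perp v$, and put $e=v'-\operatorname{sign}(s)v$. Then
\[\bigl||s|-1\bigr|\,|v|\ge |e|/2\ge 1/2.\]
For every $C$-norm $\nu$, the number $\nu(v')-\nu(v)$ is non-zero and has the sign of $|s|-1$.
\end{lem}

\begin{proof}
We have $|w|=1/|v|<1/2$ and $|e|^2=(|s|-1)^2|v|^2+|w|^2$. As $e$ is a non-zero integral vector, the inequalities follow. So $(|s|-1)\nu(v)$ has absolute value at least $1/(2C)$. It differs from $\nu(v')-\nu(v)$ by at most $\nu(w)<1/(2C)$.
\end{proof}

\subsection{Powers of an Anosov map}

\begin{lem}
\label{l:anosov}
Let $\sigma$ be Anosov and not reciprocal, and let $\psi\in SL_2(\Z)$. The number of $n\ge0$ for which $\sigma^n\psi$ is exceptional for $P$ is bounded independently of $P$.
\end{lem}

\begin{proof}
No non-trivial power of $\sigma$ fixes a rational line. So if $P=\ell'\oplus\ell''$, type 1 occurs for at most one $n$. If $P$ is the graph of $\Phi$, type 1 means that $\operatorname{tr}(\sigma^n\psi\Phi^{-1})=2$. This equation has the form $c\mu^n+c'\mu^{-n}=2$, where $\mu$ is an eigenvalue of $\sigma$. It has at most two solutions.

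Suppose $\phi=\sigma^n\psi$ has type 2, with pair $(a,b)$. On the homology of $T_j''$ define
\[\nu_m(x)=\|\sigma^{-m}x\|\quad(0\le m\le n),\qquad \nu_{n+1}(x)=\|\psi^{-1}\sigma^{-n}x\|.\]
By $(*)$ we have $\nu_0(b)<\nu_0(\phi a)$ and $\nu_{n+1}(b)>\nu_{n+1}(\phi a)$. Choose $m\le n$ with $\nu_m(b)<\nu_m(\phi a)$ and $\nu_{m+1}(b)\ge\nu_{m+1}(\phi a)$. Put $v=\sigma^{-m}b$ and $v'=\sigma^{-m}\phi a$. This basis is ordered differently by $\|\cdot\|$ and by one of the two fixed norms $\|\sigma^{-1}\cdot\|$ and $\|\psi^{-1}\cdot\|$. Lemma \ref{l:norms}, applied in both orders, bounds $|v|$ and $|v'|$. Thus
\[b=\sigma^mv,\qquad \psi a=\sigma^{m-n}v',\]
where $(v,v')$ lies in a finite set independent of $n$ and $P$. We show that each $(v,v')$ arises for at most two values of $n$.

If $P=\ell'\oplus\ell''$, the slopes of $a$ and $b$ are fixed. They determine $m-n$ and $m$.

Let $P$ be the graph of $\Phi$, and put $K=\psi\Phi^{-1}$. Then $K\sigma^mv=\sigma^{m-n}v'$, so $m$ determines $n$. Suppose three values of $m$ occur. The quadratic form $Q(x)=\det(x,\sigma x)$ is invariant under $\sigma$, and it vanishes exactly on the two irrational eigenlines of $\sigma$. The binary form $Q(v)\,Q(Kx)-Q(v')\,Q(x)$ vanishes on three pairwise independent vectors $\sigma^mv$, so it is zero. Hence $K$ permutes the eigenlines.

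If $K$ preserves each eigenline, it commutes with $\sigma$. Then $Kv=\sigma^{-n}v'$, which determines $n$. Otherwise $J=\sigma^nK$ exchanges the eigenlines. Then $J\sigma J^{-1}=\sigma^{-1}$, and $J$ has trace zero, so $J^2=-1$. Now $Jb=\phi a$, and therefore $J(\phi a)=-b$. Since $b$ and $\phi a$ form a basis of $\Z^2$, the matrix $J$ is integral. So $\sigma$ is reciprocal, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:anosov}(1)]
Fix $L$, $j$ and the exponents $n_i$ for $i\ne j$. By Lemma \ref{l:anosov}, a bounded number of values of $n_j$ make $\phi_j$ exceptional for the plane of Lemma \ref{l:reduce}. So there are $O(N^{k-1})$ tuples for which $\TT$ is not a barrier. When $k=1$ this number is bounded.
\end{proof}

\begin{rmk}
For reciprocal $\sigma$ the proof fails only if $\psi\Phi^{-1}$ is an element of $SL_2(\Z)$ that conjugates $\sigma$ to $\sigma^{-1}$. These elements form a coset of the centralizer of $\sigma$, in which $\langle\sigma\rangle$ has finite index. So for $k=1$ and {\it any} $M$ and Anosov $\sigma$, the maps $\sigma^n\psi$ create barriers for all large $n$, unless $\psi$ lies in one of finitely many cosets $\langle\sigma\rangle\psi_0$.
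\end{rmk}

\subsection{Gluing maps of bounded norm}

Here $R\ge2$, and the implied constants do not depend on $P$. We will use the estimate $\sum|a|^{-2}=O(\log R)$, where the sum is over non-zero $a\in\Z^2$ with $|a|\le R$. Note also that two elements of $SL_2(\Z)$ that send a primitive vector $a$ to $u$ differ by an integer multiple of $x\mapsto\det(a,x)u$. So
\begin{equation}
\label{e:line}
\#\{\phi\in SL_2(\Z):\phi a=u,\ |\phi|\le R\}\le 1+2R/(|a||u|).
\end{equation}

\begin{lem}
\label{l:typeone}
The number of $\phi$ of type 1 for $P$ with $|\phi|\le R$ is $O(R\log R)$.
\end{lem}

\begin{proof}
If $P=\ell'\oplus\ell''$, the number is $O(R)$ by \eqref{e:line}. Let $P$ be the graph of $\Phi$, and let $d$ be the least positive integer such that $d\Phi$ is integral. If $\phi\ne\Phi$ has type 1, then $\phi a=\Phi a$ for some primitive $a$. So
\[\phi x=\Phi x+r\det(a,x)\,\Phi a\]
for some rational $r\neq0$. Since $a$ and $\Phi a$ are primitive, $r=t/d$ with $t$ an integer prime to $d$. The lattice $\Lambda=\Z^2\cap\Phi^{-1}\Z^2$, which does not depend on $\phi$, equals $\{x\in\Z^2:d\mid\det(a,x)\}$. It has index $d$ and contains $a$.

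The pair $(a,t)$ determines $\phi$. For two such maps $\phi,\phi'$ of norm at most $R$, a direct computation gives
\[|tt'|\,\bigl(\det(a,a')/d\bigr)^2=|\det(\phi-\phi')|\le4R^2.\]
Here $\det(a,a')/d$ is an integer. So all the maps with $|t|>2R$ have the same $\pm a$, and there are $O(R)$ of them by \eqref{e:line}.

Fix $t$ with $|t|\le2R$. The vectors $a$ that occur have pairwise determinants at most $2Rd/|t|$ in absolute value. If they are not all equal up to sign, choose two, $a_1$ and $a_2$, for which this value is largest. All the others lie in the parallelogram $\{s_1a_1+s_2a_2:|s_1|,|s_2|\le1\}$, which contains $O(R/|t|)$ points of $\Lambda$. Summing over $t$ proves the lemma.
\end{proof}

\begin{lem}
\label{l:typetwo}
The number of $\phi$ of type 2 for $P$ with $|\phi|\le R$ is $O(R(\log R)^2)$.
\end{lem}

\begin{proof}
In a pair $(a,b)\in P$ of primitive vectors, each vector determines the other up to sign. Choose $C$ so that $\|\cdot\|$ is a $C$-norm on both tori.

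Suppose first that $|a|\le2C^2$. There are boundedly many such pairs. For each of them, $u=\phi a$ is a lattice point of norm $O(R)$ on one of the two lines $\det(u,b)=\pm1$. By \eqref{e:line}, the number of maps is $O(\sum_u R/|u|)=O(R\log R)$. The case $|b|\le2C^2$ is symmetric, since $|\phi^{-1}|=|\phi|$.

Now suppose $|a|,|b|>2C^2$. Write $\phi^{-1}b=sa+w$ and $\phi a=tb+w'$, with $w\perp a$ and $w'\perp b$. By $(*)$ and Lemma \ref{l:norms}, $|s|>1$ and $|t|>1$. Once $a$, $b$ and $\epsilon=\det(b,\phi a)$ are fixed, each of $s$ and $t$ is confined to a coset of $\Z$. In positive orthonormal frames beginning with $a/|a|$ and $b/|b|$, the matrix of $\phi$ is
\[\begin{pmatrix} t|b|/|a| & \epsilon(st-1)|a||b|\\ \epsilon/(|a||b|) & s|a|/|b|\end{pmatrix}.\]
So $s$ and $t$ determine $\phi$, and
\begin{equation}
\label{e:st}
(|st|-1)\,|a||b|\le R.
\end{equation}

If $|s|\geq 2$ or $|t|\ge2$, then \eqref{e:st} gives $|a||b|\le R$ and $|st|\le2R/(|a||b|)$. For each pair $(a,b)$ there are thus $O(R\log R/(|a||b|))$ choices of $(s,t)$. Since $2/(|a||b|)\le|a|^{-2}+|b|^{-2}$, the total is $O(R(\log R)^2)$.

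If $|s|,|t|<2$, each pair $(a,b)$ gives boundedly many maps. By symmetry assume $|a|\le|b|$, and put $e=\phi^{-1}b-\operatorname{sign}(s)a$. Lemma \ref{l:norms} gives $|e|\le2(|s|-1)|a|\le 2|a|$. With \eqref{e:st} this yields $|e||a|\le2R$, and so $|e|^2\le4R$. For each $e$ there are $O(R/|e|^2)$ vectors $a$ with $\det(a,e)=\pm1$ and $|a|\le2R/|e|$. The total in this case is $O(R\log R)$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{t:count}]
Fix $L$, $j$ and the maps $\phi_i$ for $i\ne j$. By Lemmas \ref{l:typeone} and \ref{l:typetwo}, the proportion of maps $\phi_j$ of norm at most $R$ that are exceptional for the plane of Lemma \ref{l:reduce} is $O((\log R)^2/R)$, uniformly. Average over the $\phi_i$, and sum over $L$ and $j$.
\end{proof}

\section{Gluing maps that do not create barriers}
\label{s:examples}

In this section $k=1$, and we write $T'$ and $T''$ for the two tori. Our Heegaard surfaces consist of two fibers joined by a four-holed sphere. This construction appears in \cite{CS} for torus bundles and in \cite{Sch} for graph manifolds. The idea that twisting forces strong irreducibility is due to Casson and Gordon (see \cite{MS}). The threshold we obtain is the analogue of Sedgwick's for horizontal splittings of Seifert fibered spaces \cite{Sed}.

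\subsection{Strongly irreducible surfaces built from fibers}

Let $\Sigma$ be a compact, connected, oriented surface with two boundary circles and $\chi(\Sigma)<0$. Let $\ell$ be a boundary line of its universal cover. The orientation of $\ell$ orders the other boundary lines, so that disjoint arcs leaving $\ell$ in increasing order end on lines in non-decreasing order. Let $z$ be the deck transformation that generates the stabilizer of $\ell$ and moves it forward.

Let $h$ be a homeomorphism of $\Sigma$ fixing $\bdy\Sigma$ pointwise, and let $\tilde h$ be the lift fixing $\ell$ pointwise. Up to a sign convention, the {\it fractional Dehn twist coefficient} $\tau$ of $h$ at the circle covered by $\ell$ is the translation number of $\tilde h$ on this ordered set, measured in units of $z$ \cite[Section 4]{IK}. In particular, if $\tilde hY\le zY$ for some boundary line $Y\neq\ell$, then $\tau\le1$. If $\tilde hY\ge z^{-1}Y$ for some such $Y$, then $\tau\ge-1$.

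\begin{lem}
\label{l:zigzag}
Let $\alpha_1\cdots\alpha_n$, with $n\ge2$, be a path in the universal cover, where $\alpha_j$ is a properly embedded arc joining distinct boundary lines $\ell_{j-1}$ and $\ell_j$. Suppose that $\ell_n=\ell_0$ and that the arcs of even index are pairwise disjoint. Call the arcs alternately upper and lower. At each junction $\ell_j$ with $0<j<n$, compare the lines at the far ends of the two arcs, in the order given by $\ell_j$.

Then at some junction the upper arc ends on a line at least as large as the lower arc does, and at some junction it ends on a line at most as large.
\end{lem}

\begin{proof}
If not, the same strict inequality holds at every junction. For $n=2$ this contradicts $\ell_2=\ell_0$. For $n\ge3$ the path turns alternately left and right, so $\alpha_j$ separates $\ell_{j-2}$ from $\ell_{j+1}$ whenever $2\le j<n$.

We claim that $\alpha_j$ separates $\ell_0$ from $\ell_{j+1}$ for each even $j<n$. This holds for $j=2$. Suppose it holds for $j$, and that $j+2\le n$. The arc $\alpha_{j+2}$ starts on $\ell_{j+1}$ and misses $\alpha_j$, so it lies on the side of $\alpha_j$ away from $\ell_0$. If $j+2<n$, it follows that $\ell_0$ and $\ell_j$ are on the same side of $\alpha_{j+2}$, which gives the claim for $j+2$.

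Take the largest even $j<n$. If $n=j+1$, then $\alpha_j$ separates $\ell_0$ from $\ell_n$. If $n=j+2$, it separates $\ell_0$ from $\alpha_n$. Both contradict $\ell_n=\ell_0$.
\end{proof}

\begin{pro}
\label{p:fibered}
Let $M=\Sigma\times[0,1]/(p,1)\sim(h(p),0)$. Let $a$ and $b$ be the slopes of $\bdy\Sigma$ on $T'$ and $T''$, and let $a^*$ and $b^*$ be the slopes of the circles $\{p\}\times S^1$ on these tori. Suppose $\phi$ sends the slopes $a$ and $a^*$ to $b^*$ and $b$, respectively. If both fractional Dehn twist coefficients of $h$ have absolute value greater than one, then $M_\phi$ has a strongly irreducible Heegaard surface.
\end{pro}

\begin{proof}
Write $M_\phi=M\cup Z$, where $Z=(\R/\Z)^2\times[0,1]$ has coordinates $(x,y,u)$. On $T'=\{u=0\}$, the coordinate $x$ runs along $\bdy\Sigma$ and $y$ is the fibration coordinate. On $T''=\{u=1\}$ the roles are exchanged. After a translation, we may assume the annulus $0\le x\le\frac12$ of $T''$ lies in $\bdy\Sigma\times[0,\frac12]$. Put
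\[f=(1-u)\sin2\pi y+u\sin2\pi x,\qquad P=\{f=0\},\qquad S=P\cup\bigl(\Sigma\times\{0,\tfrac12\}\bigr).\]
Then $P$ is a four-holed sphere, with two boundary circles on each torus. The region $Z_+=\{f\ge0\}$ consists of collars on two annuli, one in each torus, joined by a 1-handle along the arc $x=y=\frac14$. The region $Z_-=\{f\le0\}$ is a translate of $Z_+$. So each side of $S$ is a copy of $\Sigma\times I$ with a 1-handle attached, and $S$ is a Heegaard surface.

Let $\mu_\pm\subset P$ bound the co-core of the handle in $Z_\pm$. Each separates the circles on $T'$ from those on $T''$. They are not isotopic, since otherwise a sphere would separate the two ends of $Z$. So they cannot be made disjoint in $P$. Moreover, $\mu_\pm$ is the only essential curve in $P$ that bounds a disk in $Z_\pm$. Indeed, cutting any other essential curve along $\mu_\pm$ exhibits it as a non-trivial cyclically reduced word in $\pi_1(Z_\pm)=\Z*\Z$.

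Suppose $D_+$ and $D_-$ are disjoint compressing disks for $S$, on the sides containing $Z_+$ and $Z_-$. We may assume that their boundaries meet $\bdy P$ minimally and that they meet $\bdy Z$ only in arcs.

\smallskip\noindent{\it Outermost arcs.}
If $D_\pm$ misses $\bdy Z$, then its boundary is $\mu_\pm$, because fibers are incompressible. Otherwise its outermost subdisks lie in $Z_\pm$, because fibers are $\bdy$-incompressible. Such a subdisk meets $P$ in an essential arc $\alpha$ with both ends on one torus, which we call an {\it outermost arc}. Let $c_1$ and $c_2$ be the circles of $\bdy P$ on that torus.

If $\alpha$ joins $c_1$ to $c_2$, then the frontier of a neighborhood of $\alpha\cup c_1\cup c_2$ bounds a disk in $Z_\pm$, as in Remark \ref{r:band}. So this frontier is $\mu_\pm$. If $\alpha$ has both ends on $c_1$, then $\alpha$ together with an arc of $c_1$ bounds a disk in $Z_\pm$. This loop is then $\mu_\pm$, so $\alpha$ cuts off from $P$ an annulus containing $c_2$. In both cases $\mu_\pm$ lies in a neighborhood of $\alpha\cup c_1\cup c_2$.

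Since $\mu_+$ and $\mu_-$ cannot be made disjoint, both disks meet $\bdy Z$, and all their outermost arcs end on the same torus. By symmetry, say it is $T'$. Suppose an outermost arc of one disk had both ends on $c_1$. Then an outermost arc of the other disk would lie in the annulus it cuts off, or would cut off a larger annulus containing it. Again $\mu_+$ and $\mu_-$ could be made disjoint. So every outermost arc joins $c_1$ to $c_2$, and its isotopy class is determined by $\mu_\pm$.

For $\frac12<x_0<1$, the slice $x=x_0$ of $Z_+$ is a half-disk on the segment $\{x_0\}\times[0,\frac12]$ of $T'$. For $0<x_0<\frac12$, the slice of $Z_-$ is a half-disk on $\{x_0\}\times[\frac12,1]$. After an isotopy of $S$, all outermost arcs are sides of such half-disks. The annuli $Z_\pm\cap T'$ are incompressible in $Z_\pm$. So the arcs that cut off outermost subdisks are homotopic in these annuli, rel endpoints, to {\it vertical} segments, on which $x$ is constant.

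\smallskip\noindent{\it The twisting estimate.}
Consider the tree dual to the arcs of $D_\pm\cap\bdy Z$. The second vertex of a longest path in it is a subdisk in $M$, and all but at most one of its sides on $\bdy M$ cut off outermost subdisks. Its sides on $S$ are essential arcs that lie alternately in the upper and lower ends of $\Sigma\times[0,\frac12]$, or of $\Sigma\times[\frac12,1]$. Project them to $\Sigma$ and lift to the universal cover. The result is a path as in Lemma \ref{l:zigzag}, with all junctions over $T'$.

Take a junction of $D_+$ and a junction of $D_-$. Translate them to points $p$ and $q$ of one boundary line $\ell$, with $p<q<zp$. Let the lower and upper arcs at $p$ end on the lines $X_0$ and $X_1$. Let the lower and upper arcs at $q$ end on $Y_1$ and $Y_2$. Disjointness of the two disks on the fibers $\Sigma\times\{\frac12\}$ and $\Sigma\times\{0\}$ gives
\[X_1\le Y_1\le zX_1,\qquad X_0\le\tilde hY_2\le zX_0.\]
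By Lemma \ref{l:zigzag}, we can choose the junctions so that $X_0\le X_1$ and $Y_1\le Y_2$. Then
\[\tilde hY_2\le zX_0\le zX_1\le zY_1\le zY_2,\]
so $\tau\le1$. We can also choose them so that $X_0\ge X_1$ and $Y_1\ge Y_2$. Then
\[\tilde hY_2\ge X_0\ge X_1\ge z^{-1}Y_1\ge z^{-1}Y_2,\]
so $\tau\ge-1$. This contradicts the hypothesis.
\end{proof}

\subsection{A hyperbolic example}

Let $\Sigma_0$ have genus two and two boundary circles. Choose two curves that together fill $\Sigma_0$, each bounding a one-holed torus. Let $h_0$ be the product of a positive Dehn twist on one and a negative Dehn twist on the other. Then $h_0$ is pseudo-Anosov \cite{Th88}, so its mapping torus $M$ is hyperbolic \cite{Th98}.

The twisting curves are null-homologous. Hence $H_1(M)=H_1(\Sigma_0)\oplus\Z$, and $H_1(T')$ and $H_1(T'')$ map isomorphically onto the same direct summand. Identify all three groups with $\Z^2$. This identification of $H_1(T')$ with $H_1(T'')$ reverses the boundary orientations, so it is compatible with our conventions. Let $a_0$ be the class of a boundary circle of $\Sigma_0$.

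Choose a projection $H_1(M)\to\Z^2$ whose kernel lies in $H_1(\Sigma_0)$. Let $\xi_a\in H^1(M)$ be its composition with $\det(a,\cdot)$. Then $\pm\xi_{a_0}$ is the class of the fibration. By \cite{Th86}, there is an open cone $\mathcal K$ around $a_0$ such that the classes $\xi_a$ with $a\in\mathcal K$ lie over a single open fibered face. For primitive $a\in\mathcal K$, the class $\xi_a$ is primitive on each torus. So its fiber is connected and meets each torus in one curve, of slope $a$.

By Fried's theorem (\cite{Fri}; see \cite[Theorem 4.1]{LM}), the monodromies of all these fibrations are pseudo-Anosov first return maps of one flow. Let $\delta'$ and $\delta''$ be its degeneracy slopes, that is, the slopes of its closed orbits on $T'$ and $T''$. They differ from $a_0$. Let $a^*$ be a slope meeting $a$ once. We can choose the monodromy to be the identity on the boundary, with $a^*$ as the slope of $\{p\}\times S^1$ on $T'$. Its fractional Dehn twist coefficient there has absolute value $|\det(a^*,\delta')|/|\det(a,\delta')|$; see \cite{GO}, \cite{IK}. The same holds on $T''$, and the two choices are independent. So Proposition \ref{p:fibered} gives the following counterpart to $(*)$.

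\begin{cor}
\label{c:example}
Let $a\in\mathcal K$ be primitive, and suppose $|\det(\phi a,a)|=1$. If
\[|\det(a,\delta')|<|\det(\phi^{-1}a,\delta')|\quad\text{and}\quad|\det(a,\delta'')|<|\det(\phi a,\delta'')|,\]
then $M_\phi$ has a strongly irreducible Heegaard surface.
\end{cor}

Such a surface cannot be isotoped off the gluing torus, since a handlebody contains no closed incompressible surface.

\begin{proof}[Proof of Theorem \ref{t:anosov}(2)]
Every orbit of $SL_2(\Z)$ on the real projective line is dense. So after changing the basis of $\Z^2$, we may assume that the expanding eigenline of $\sigma$ meets $\mathcal K$. Choose $\psi\in SL_2(\Z)$ with $\psi\sigma\psi^{-1}=\sigma^{-1}$. Write $n=2m+\epsilon$ with $\epsilon\in\{0,1\}$, and put $J=\sigma^\epsilon\psi$. Then
\[\phi=\sigma^n\psi=\sigma^mJ\sigma^{-m}.\]
Since $J$ exchanges the eigenlines of $\sigma$, we have $J^2=-1$. Every such element of $SL_2(\Z)$ is conjugate to a quarter turn, so $\Z^2$ has a basis $v,Jv$.

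Let $\eta$ be a linear form whose kernel is the contracting eigenline. That line is irrational, so $|\eta(v)|$ and $|\eta(Jv)|$ are non-zero and distinct. Replacing $v$ by $Jv$ if necessary, we may assume $|\eta(Jv)|>|\eta(v)|$. Put $a=\sigma^mv$. For large $m$, one of $\pm a$ lies in $\mathcal K$. Also $\phi a=\sigma^mJv=-\phi^{-1}a$. For any rational slope $\delta$,
\[\frac{|\det(\sigma^mJv,\delta)|}{|\det(\sigma^mv,\delta)|}\longrightarrow\frac{|\eta(Jv)|}{|\eta(v)|}>1\qquad\text{as }m\to\infty.\]
So Corollary \ref{c:example} applies for all large $n$.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{t:count}]
Shrink $\mathcal K$ so that on it both $|\det(a,\delta')|$ and $|\det(a,\delta'')|$ are at least a positive constant times $|a|$. For each primitive $a\in\mathcal K$, choose $a'\in\Z^2$ with $\det(a,a')=1$ and $|a'|\le|a|$. For positive integers $p$ and $q$, let $\phi_{a,p,q}$ be the map whose matrix in the basis $a,a'$ is
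\[\begin{pmatrix}p&pq-1\\1&q\end{pmatrix}.\]
Its norm is $O(pq|a|^2)$. It sends $a$ to $pa+a'$, and its inverse sends $a$ to $qa-a'$. So there is a constant $p_0\ge4$ such that Corollary \ref{c:example} applies whenever $p,q\ge p_0$.

We check that $\phi=\phi_{a,p,q}$ determines $\pm a$, and hence $p$ and $q$. For an integral vector $w=xa+ya'$ we have
\[\det(w,\phi w)=(x-py)(x+qy)+y^2.\]
If $y\ne0$ and $|w|\le|a|$, then $|x|\le2|y|$. Therefore $|\det(w,\phi w)|\ge(p-2)(q-2)-1>1$. So $\pm a$ are the only shortest solutions of $\det(w,\phi w)=1$.

Let $R$ be large and $p_0\le p,q\le R^{1/3}$. The number of primitive $a\in\mathcal K$ with $|\phi_{a,p,q}|\le R$ is at least a positive constant times $R/(pq)$. Summing over $p$ and $q$ gives at least a positive constant times $R(\log R)^2$ maps of norm at most $R$ that do not create a barrier.
\end{proof}

\end{document}
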